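\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Card}{Card}

\title{Zeta functions of cyclic context-free sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berstel and Reutenauer proved that the generalized zeta function of a
cyclic rational set of words is rational. We prove the context-free
counterpart of their theorem: the generalized zeta function of every
cyclic unambiguous context-free set is algebraic. None of the hypotheses
can be removed. The proof combines the Euler product of the zeta function,
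an arithmetic theorem of D.~and G.~Chudnovsky, and a monodromy argument
which passes from one variable to several. As applications, we extend a
theorem of Kontsevich, Kassel and Reutenauer from the word problem of a
free group to all these sets, and we show that their density is rational
whenever it exists.
\end{abstract}

\tableofcontents

\section{Introduction}

The zeta function of a set of words was defined by Berstel and Reutenauer
in~\cite{BR}. If the set has $\ell_n$ words of length $n$, it is the series
$\exp\sum_{n\ge1}\ell_nt^n/n$. They also defined a generalized zeta
function, with one variable for each letter. These series are mainly of
interest for cyclic sets, that is, sets closed under conjugacy, powers and
roots. The words $w$ such that the periodic sequence $\cdots www\cdots$
belongs to a given subshift form a cyclic set, and its zeta function is
that of the subshift.

The main result of~\cite{BR} is that the generalized zeta function of a
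cyclic rational set is rational. Reutenauer later showed that it is
$\N$-rational~\cite{R}. Since unambiguous context-free sets have algebraic
generating series~\cite{CS}, these results raise the question whether a
cyclic unambiguous context-free set has an algebraic zeta function. The
proofs for rational sets rely on a finite syntactic monoid or a finite
dimensional representation, and neither is available here.

Positive answers are known for several families. Keller treated the Dyck
shifts~\cite{Ke}, Krieger and Matsumoto the Markov--Dyck shifts~\cite{KM},
and B\'eal, Blockelet and Dima the sofic-Dyck shifts~\cite{BBD} (see
also~\cite{BH}). In all these cases the letters themselves prescribe the
movements of the stack. Kontsevich~\cite{Ko} and Kassel and
Reutenauer~\cite{KR} proved the algebraicity of the zeta function of an
element, and of a matrix, over the group ring of a free group. As far as
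we know, the general case has not been treated.

We answer the question positively for all cyclic unambiguous context-free
sets, and for the generalized zeta function (Theorem~\ref{thmMain}). More
precisely, we characterize the cyclic sets whose generalized zeta function
is algebraic (Theorem~\ref{thmIff}). We deduce a version for matrices with
complex coefficients (Theorem~\ref{thmMatrix}) and a restriction on
densities (Corollary~\ref{corDensity}).

The method for one variable is that of Kontsevich, Kassel and Reutenauer.
An Euler product shows that the zeta function has integer coefficients, a
grammar shows that its logarithmic derivative is algebraic, and a theorem
of D.~and G.~Chudnovsky~\cite{CC} concludes. In several variables, this
gives the algebraicity of the restriction to each rational line, which is
not enough: one also needs a bound on the degrees which is uniform in the
line. We obtain this bound by a monodromy argument. The resulting criterion
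(Theorem~\ref{thmCriterion}) can also be approached through the theorems of
Andr\'e~\cite{A} and Bost~\cite{Bo} on connections of rank one. Our proof
uses only the statement in one variable. We do not know whether the zeta
functions considered here are always $\N$-algebraic.

Section~\ref{secSeries} collects what we need on algebraic series.
Section~\ref{secCriterion} contains the criterion in several variables.
In Section~\ref{secCyclic} we prove the main result and discuss its
hypotheses. The applications are in Section~\ref{secApplications}.

\section{Algebraic series}\label{secSeries}

We first fix the notation and state the results which are used without
proof. We then relate the algebraicity of a series to that of its
restrictions to lines.

\subsection{Words and generating series}

Let $A$ be a finite nonempty alphabet. We write $A^*$ for the set of words
and $A^+$ for the set of nonempty words. The length of $w$ is $|w|$, and
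$|w|_a$ is the number of occurrences of the letter $a$ in $w$.

Let $x=(x_a)_{a\in A}$ be commuting variables. For $w\in A^*$ and
$L\subset A^*$, set
\[
x^w=\prod_{a\in A}x_a^{|w|_a},\qquad f_L=\sum_{w\in L}x^w.
\]
A series $F\in\C[[x]]$ is \emph{algebraic} if $P(x,F)=0$ for some nonzero
polynomial $P$. This is a linear condition on the coefficients of $P$.
Hence, if $F$ has rational coefficients, $P$ can be chosen with rational
coefficients. The algebraic series form a ring closed under partial
derivatives, and a series which is a quotient of two algebraic series is
algebraic.

A set of words is \emph{unambiguous context-free} if it is generated by a
context-free grammar in which each word has at most one derivation tree.
The first assertion below is due to Chomsky and
Sch\"utzenberger~\cite{CS}. For the second, see~\cite{GU} or~\cite{H}.

\begin{theorem}\label{thmCS}
Let $L\subset A^*$ be an unambiguous context-free set.
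\begin{enumerate}
\item[\rm(i)] The series $f_L$ is algebraic.
\item[\rm(ii)] The intersection of $L$ with a rational set is unambiguous
context-free. So is $\varphi^{-1}(L)$, for every finite alphabet $E$ and
every morphism $\varphi:E^*\to A^*$.
\end{enumerate}
\end{theorem}

Our arithmetic input is the following consequence of~\cite{CC}. It is
proved in this form in~\cite[Section~4]{KR}.

\begin{theorem}\label{thmChud}
Let $f\in\Z[[t]]$ with $f(0)=1$. If $f'/f$ is algebraic, then $f$ is
algebraic.
\end{theorem}

\subsection{Restrictions to lines}

Let $F\in\C[[x]]$, and let $F_{(n)}$ be its homogeneous component of
degree $n$. For $c\in\C^A$, set
\[
F_c(t)=F(ct)=\sum_{n\ge0}F_{(n)}(c)\,t^n.
\]
For $D\ge1$, let $Y_D(F)$ be the set of $c\in\C^A$ such that $P(t,F_c)=0$
for some nonzero $P\in\C[t,y]$ of degree at most $D$ in each variable.

\begin{proposition}\label{propLines}
The set $Y_D(F)$ is Zariski closed. The series $F$ is algebraic if and only
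if $Y_D(F)=\C^A$ for some $D$. In particular, if $F$ is algebraic, then so
is every $F_c$.
\end{proposition}

\begin{proof}
The point $c$ is in $Y_D(F)$ if and only if the $(D+1)^2$ series
$t^iF_c^j$, for $0\le i,j\le D$, are linearly dependent. Their coefficients
are polynomials in $c$. Thus $Y_D(F)$ is defined by the vanishing of the
minors of order $(D+1)^2$ of a matrix of polynomials.

Suppose that $P(x,F)=0$, with $P$ nonzero of total degree at most $D$. For
$c$ outside a proper Zariski closed set, the polynomial $P(ct,y)$ in $t,y$
is nonzero, and then $c\in Y_D(F)$. Being closed, $Y_D(F)$ is equal to
$\C^A$.

Conversely, suppose that $Y_D(F)=\C^A$, and regard $c$ as a family of
indeterminates. The minors vanish identically, so there is a nonzero
$P\in\C[c,t,y]$ with $P(c,t,F(ct))=0$ in $\C[c][[t]]$. Give weight $1$ to
each $c_a$, weight $-1$ to $t$ and weight $0$ to $y$. All terms of $F(ct)$
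have weight $0$, so we may replace $P$ by one of its nonzero components of
constant weight. In a series of constant weight, the exponent of $t$ in a
term is determined by its degree in $c$. We may therefore set $t=1$, and we
get $P(c,1,y)\ne0$ and $P(c,1,F(c))=0$.
\end{proof}

\section{A criterion for algebraicity}\label{secCriterion}

This section extends Theorem~\ref{thmChud} to several variables. After
stating the result, we describe the analytic continuation of the series
along a family of neighbouring lines. Two lemmas then bound the number of
branches and the orders of the poles, uniformly in the line.

\subsection{Statement}

\begin{theorem}\label{thmCriterion}
Let $F\in\Z[[x]]$ be convergent near the origin, with $F(0)=1$. If the
series
\[
g_a=\frac1F\,\frac{\partial F}{\partial x_a}\qquad(a\in A)
\]
are algebraic, then $F$ is algebraic.
\end{theorem}

In the rest of the section, $F$ satisfies these hypotheses.

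\begin{lemma}\label{lemRational}
For every $c\in\Q^A$, the series $F_c$ is algebraic.
\end{lemma}

\begin{proof}
Since $F_{qc}(t)=F_c(qt)$, we may assume that $c\in\Z^A$. Then $F_c$ has
integer coefficients and constant term $1$. Its logarithmic derivative
$\sum_ac_ag_a(ct)$ is algebraic by Proposition~\ref{propLines}. Hence
Theorem~\ref{thmChud} applies.
\end{proof}

\subsection{Continuation along neighbouring lines}

Let $B\subset\C^A$ be an open ball centered at $0$ on which $F$ is
holomorphic and does not vanish. For each $a$, let $P_a(x,y)$ be an
irreducible polynomial with $P_a(x,g_a)=0$. Let $\Delta(x)$ be the product
of the leading coefficients and of the discriminants of the $P_a$ with
respect to $y$. It is a nonzero polynomial. Set
\[
U=\{x\in\C^A\mid\Delta(x)\ne0\}.
\]
The roots of $P_a$ form a finite unramified covering of $U$. Thus the germ
of $g_a$ at a point of $B\cap U$ can be continued along every path in $U$,
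and it has finitely many continuations at each point.

The form $\omega=\sum_ag_a\,dx_a=dF/F$ is closed, and so are its
continuations. Consequently $F$ can be continued along every path in $U$,
as a constant multiple of $\exp\int\omega$, and its continuations never
vanish. If a loop fixes the germs of all the $g_a$, then it multiplies the
germ of $F$ by a nonzero constant.

We next choose a line. Among the points $c\in\Q^A$ for which $\Delta(ct)$
is a nonzero polynomial in $t$, let $c^0$ be one for which this polynomial
has the largest number $s$ of distinct roots. Choose $t_0\in\C$ with
$c^0t_0\in B\cap U$. Let $D_1,\dots,D_s$ be disjoint closed discs centered
at the roots of $\Delta(c^0t)$ and not containing $t_0$. Take $R$ such that
the open disc $|t|<R$ contains these discs and $t_0$. Let $K$ be the closed
disc $|t|\le R$ with the interiors of the $D_j$ removed.

By the compactness of $K$ and Rouch\'e's theorem, there is an open ball
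$V\subset\C^A$ centered at $c^0$ such that, for every $c\in V$,
\begin{enumerate}
\item[(a)] $ct_0\in B$, and $ct\in U$ for all $t\in K$;
\item[(b)] $\Delta(ct)$ has a root in the interior of each $D_j$.
\end{enumerate}
If $c\in V\cap\Q^A$, the maximality of $s$ gives more:
\begin{enumerate}
\item[(c)] $\Delta(ct)$ has exactly one root $\rho_j(c)$, possibly
multiple, in each $D_j$, and it has no other root.
\end{enumerate}

Let $\Gamma=\pi_1(K,t_0)$, with loops composed from left to right. For
$c\in V$, the series $F_c$ converges in a disc containing $t_0$. By (a),
its germ at $t_0$ can be continued along every $\gamma\in\Gamma$. We write
$F_c^\gamma$ for the resulting germ.

\begin{lemma}\label{lemBranches}
There is a subgroup $\Gamma_1$ of finite index in $\Gamma$ such that
$F_c^\gamma=F_c$ for all $\gamma\in\Gamma_1$ and all $c\in V$.
\end{lemma}

\begin{proof}
For a loop $\gamma$ in $K$, let $c\gamma$ be its image under $t\mapsto ct$.
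Let $\Gamma_0$ be the subgroup of those $\gamma\in\Gamma$ for which
$c^0\gamma$ fixes the germs of all the $g_a$ at $c^0t_0$. It has finite
index, since each $g_a$ has finitely many continuations. For
$\gamma\in\Gamma_0$, the loop $c^0\gamma$ multiplies the germ of $F$ by a
constant $\chi(\gamma)$, and $\chi:\Gamma_0\to\C^\times$ is a morphism.

Let $c\in V$, and let $\sigma$ be the segment from $c^0t_0$ to $ct_0$. It
lies in $B\cap U$. Since $V$ is convex, condition (a) shows that $c\gamma$
is homotopic in $U$ to $\sigma^{-1}(c^0\gamma)\sigma$. Continuation along
$\sigma$ carries the germ of $F$ at $c^0t_0$ to its germ at $ct_0$.
Therefore
\[
F_c^\gamma=\chi(\gamma)F_c\qquad(\gamma\in\Gamma_0,\ c\in V).
\]
By Lemma~\ref{lemRational}, $F_{c^0}$ is algebraic, so it has finitely many
continuations at $t_0$. Hence $\chi$ has finite image, and we may take
$\Gamma_1=\ker\chi$.
\end{proof}

Let $m$ be the index of $\Gamma_1$, and let
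$\gamma_1=1,\gamma_2,\dots,\gamma_m$ represent the cosets
$\Gamma_1\gamma$. The germ $F_c^\gamma$ depends only on the coset of
$\gamma$.

For $1\le j\le s$, fix a path $\pi_j$ in $K$ from $t_0$ to the boundary of
$D_j$. Fix also a path $\pi_\infty$ in $K$ from $t_0$ to the circle
$|t|=R$. Let $c\in V\cap\Q^A$ and $1\le k\le m$. The germ
$F_c^{\gamma_k}$ is algebraic by Lemma~\ref{lemRational}. Continue it along
$\pi_j$, and then inside $D_j\setminus\{\rho_j(c)\}$, which is possible
by~(c). We obtain a function without zeros, whose Puiseux expansion at
$\rho_j(c)$ has a leading term
\[
\kappa\,(t-\rho_j(c))^{\alpha_{kj}(c)},\qquad
\kappa\ne0,\quad\alpha_{kj}(c)\in\Q.
\]
In the same way, continuation along $\pi_\infty$ and then in $|t|\ge R$
gives a leading term $\kappa\,t^{\alpha_{k\infty}(c)}$ at infinity.

\begin{lemma}\label{lemExponents}
The exponents $\alpha_{kj}(c)$, for $1\le k\le m$ and
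$j\in\{1,\dots,s,\infty\}$, do not depend on $c\in V\cap\Q^A$.
\end{lemma}

\begin{proof}
Let $\delta_j\in\Gamma$ follow $\pi_j$, turn once counterclockwise around
the corresponding circle, and return along $\pi_j$. Set $e=m!$. Then
$\delta_j^e$ fixes each of the $m$ cosets of $\Gamma_1$.

For every $c\in V$, rational or not, let $I(c)$ be the integral of
$d\phi/\phi$ along $\delta_j^e$, where $\phi$ is the continuation of
$F_c^{\gamma_k}$. By Lemma~\ref{lemBranches}, $\phi$ returns to its initial
germ, so that $I(c)\in2\pi i\,\Z$. The integrand is the continuation of
$\sum_ac_ag_a(ct)\,dt$ along a fixed path in $K$. By (a), it depends
continuously on $c\in V$. Since $V$ is connected, $I$ is constant.

For rational $c$, we may shrink the circle towards $\rho_j(c)$, or expand
it towards infinity, without changing the integral. The Puiseux expansion
then gives $I(c)=2\pi i\,e\,\alpha_{kj}(c)$.
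\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem~\ref{thmCriterion}]
Let $N\ge1$ be an integer bounding the absolute values of the finitely many
exponents of Lemma~\ref{lemExponents}. For $c\in V\cap\Q^A$, consider
\[
Q_c(t,y)=\prod_{k=1}^m\bigl(y-F_c^{\gamma_k}(t)\bigr).
\]
Its coefficients can be continued along all paths in
$\C\setminus\{\rho_1(c),\dots,\rho_s(c)\}$. This set retracts onto $K$, and
continuation along an element of $\Gamma$ permutes the factors of $Q_c$.
The coefficients are therefore single-valued. Since they are also
algebraic, they are rational functions of $t$.

Their poles lie among $\rho_1(c),\dots,\rho_s(c),\infty$ and have order at
most $mN$. Hence
\[
Q_c(t,y)\prod_{j=1}^s(t-\rho_j(c))^{mN}
\]
is a nonzero polynomial of degree at most $D=(s+1)mN$ in each variable. It
vanishes for $y=F_c(t)$, and $D$ does not depend on $c$.

Thus $Y_D(F)$ contains $V\cap\Q^A$. This set contains a product of infinite
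sets, so it is Zariski dense in $\C^A$. By Proposition~\ref{propLines}, we
have $Y_D(F)=\C^A$ and $F$ is algebraic.
\end{proof}

\section{Cyclic sets}\label{secCyclic}

We begin with the definitions and with the Euler product. The main result
follows. The examples at the end show the role of each hypothesis.

\subsection{Zeta functions}

A set $L\subset A^*$ is \emph{cyclic} if, for all words $u,v,w$ and all
$n\ge1$,
\begin{equation}\label{eqConj}
uv\in L\iff vu\in L,
\end{equation}
\begin{equation}\label{eqPower}
w^n\in L\iff w\in L.
\end{equation}
Intersections of cyclic sets, and their inverse images under morphisms, are
cyclic. The \emph{generalized zeta function} and the \emph{zeta function}
of an arbitrary set $L$ are
\[
Z_L(x)=\exp\sum_{w\in L\cap A^+}\frac{x^w}{|w|},\qquad
\zeta_L(t)=Z_L(t,\dots,t).
\]

The words $uv$ and $vu$ are said to be \emph{conjugate}. A nonempty word is
\emph{primitive} if it is not a power of a shorter word. Each nonempty word
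is a power of a unique primitive word, and the $|u|$ cyclic shifts of a
primitive word $u$ are distinct. The product formula below is
from~\cite{BR}. We include the short proof, which also gives the partial
derivatives.

\begin{proposition}\label{propEuler}
Let $L$ be cyclic, and let $T$ contain one word from each conjugacy class
of primitive words of $L$. Then
\[
Z_L=\prod_{u\in T}\frac1{1-x^u},\qquad
\frac{x_a}{Z_L}\,\frac{\partial Z_L}{\partial x_a}=f_{L\cap aA^*}
\quad(a\in A).
\]
In particular, $Z_L$ has integer coefficients.
\end{proposition}

\begin{proof}
The nonempty words of $L$ are the words $v^n$, where $n\ge1$ and $v$ is a
conjugate of some $u\in T$, and each is obtained once. Hence
\[
\log Z_L=\sum_{u\in T}\sum_{n\ge1}|u|\,\frac{(x^u)^n}{n|u|}
=-\sum_{u\in T}\log(1-x^u).
\]
Applying $x_a\,\partial/\partial x_a$ gives
$\sum_{u\in T}\sum_{n\ge1}|u|_a(x^u)^n$. This is $f_{L\cap aA^*}$, because
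exactly $|u|_a$ conjugates of $u$ begin with $a$.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{thmMain}
If $L$ is a cyclic unambiguous context-free set, then $Z_L$ and $\zeta_L$
are algebraic.
\end{theorem}

We derive it from a statement valid for all cyclic sets.

\begin{theorem}\label{thmIff}
For a cyclic set $L\subset A^*$, the following conditions are equivalent.
\begin{enumerate}
\item[\rm(i)] The series $Z_L$ is algebraic.
\item[\rm(ii)] The series $f_{L\cap aA^*}$ is algebraic for each $a\in A$.
\end{enumerate}
When they hold, some power $Z_L^N$ with $N\ge1$ is a rational function of
the variables $x_a$ and of the series $f_{L\cap aA^*}$.
\end{theorem}

\begin{proof}
The second formula of Proposition~\ref{propEuler} shows that (i) implies
(ii). Assume (ii). The series $Z_L$ converges for $\sum_a|x_a|<1$ and has
constant term $1$. By Proposition~\ref{propEuler}, it has integer
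coefficients and algebraic logarithmic derivatives
$g_a=f_{L\cap aA^*}/x_a$. Theorem~\ref{thmCriterion} gives (i).

For the last assertion, let $\mathcal K$ be the field generated over
$\C(x)$ by the $g_a$. The derivations $\partial/\partial x_a$ extend
uniquely to an algebraic closure of $\C(x)$. They commute with its
automorphisms over $\C(x)$, and their common kernel is $\C$. Each conjugate
of $Z_L$ over $\mathcal K$ has the same logarithmic derivatives $g_a$, so
it is a constant multiple of $Z_L$. If there are $N$ conjugates, their
product lies in $\mathcal K$ and is a nonzero constant times $Z_L^N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
By Theorem~\ref{thmCS}, each set $L\cap aA^*$ is unambiguous context-free
and has an algebraic generating series. Thus $Z_L$ is algebraic by
Theorem~\ref{thmIff}, and $\zeta_L$ is algebraic by
Proposition~\ref{propLines}.
\end{proof}

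\begin{example}
The set $L$ of words on $\{a,b\}$ with $|w|_a=|w|_b$ is cyclic and
unambiguous context-free. With $y=x_ax_b$, one has
\[
Z_L=\exp\sum_{n\ge1}\binom{2n}{n}\frac{y^n}{2n}
=\frac{1-\sqrt{1-4y}}{2y}.
\]
\end{example}

\subsection{The role of the hypotheses}

Unambiguity cannot be removed, even for a union of two cyclic unambiguous
context-free sets. The following set is among those studied by
Flajolet~\cite{F}.

\begin{example}
Let $L$ be the set of words on $\{a,b,c\}$ such that $|w|_a=|w|_b$ or
$|w|_b=|w|_c$. Each of the two conditions defines a cyclic unambiguous
context-free set, and both sets have the same algebraic length generating
series $h(t)$. Thus
\[
1+t\,\frac{\zeta_L'(t)}{\zeta_L(t)}
=2h(t)-\sum_{n\ge0}\frac{(3n)!}{(n!)^3}\,t^{3n}.
\]
By Stirling's formula, $(3n)!/(n!)^3$ is asymptotic to a positive constant
times $27^n/n$. The last sum therefore grows logarithmically as $t$
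increases to $1/3$, which no algebraic function does. Hence $\zeta_L$ and
$Z_L$ are transcendental.
\end{example}

Both conditions in the definition of a cyclic set are needed, already for
rational sets.

\begin{example}
The set $\{a\}$ satisfies \eqref{eqConj}, and its zeta function is $e^t$.

The set $L=a\{a,b\}^*$ satisfies \eqref{eqPower}. For $c_a+c_b\ne0$,
\[
Z_L(ct)=\bigl(1-(c_a+c_b)t\bigr)^{-c_a/(c_a+c_b)}.
\]
This series is transcendental when the exponent is irrational, so $Z_L$ is
transcendental by Proposition~\ref{propLines}. Yet it is algebraic for
every rational $c$ with $c_a+c_b\ne0$. Algebraicity on a dense set of lines
is therefore insufficient without the uniform bound of
Section~\ref{secCriterion}.
\end{example}

\section{Applications}\label{secApplications}

We give two consequences of Theorem~\ref{thmMain}. The first uses the
generalized zeta function, the second only the ordinary one.

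\subsection{Zeta functions of matrices}

Let $\C\langle A\rangle$ be the algebra of noncommutative polynomials on
$A$. For $L\subset A^*$, let $\tau_L$ be the linear form on
$\C\langle A\rangle$ equal to $1$ on the words of $L$ and to $0$ on the
other words.

\begin{theorem}\label{thmMatrix}
Let $L$ be a cyclic unambiguous context-free set, and let $M$ be a square
matrix with entries in $\C\langle A\rangle$. Then the series
\[
P_M(t)=\exp\sum_{n\ge1}\tau_L(\Tr M^n)\,\frac{t^n}{n}
\]
is algebraic.
\end{theorem}

\begin{proof}
We may assume that $M\ne0$. Form a graph on the set of indices of $M$. For
each word $w$ with a nonzero coefficient in $M_{pq}$, it has an edge $e$
from $p$ to $q$. Set $\varphi(e)=w$, and let $c_e$ be this coefficient. Let
$E$ be the set of edges, and extend $\varphi$ to a morphism $E^*\to A^*$.

The set $C\subset E^+$ of closed paths is rational and cyclic. Hence
$L'=C\cap\varphi^{-1}(L)$ is cyclic, and it is unambiguous context-free by
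Theorem~\ref{thmCS}. Expanding the trace gives
\[
\tau_L(\Tr M^n)=\sum_{e_1\cdots e_n\in L'}c_{e_1}\cdots c_{e_n}.
\]
Thus $P_M(t)=Z_{L'}(ct)$. This series is algebraic by
Theorem~\ref{thmMain} and Proposition~\ref{propLines}.
\end{proof}

\begin{example}
Let $A$ consist of a basis of a free group and of its inverses, and let $L$
be the set of words representing the identity. This set is deterministic
context-free, and it is cyclic because the group is torsion-free. For this
set and for integer coefficients, Theorem~\ref{thmMatrix} is the theorem of
Kassel and Reutenauer~\cite{KR}. The case of matrices of size one is due to
Kontsevich~\cite{Ko}.
\end{example}

\subsection{Densities}

The \emph{density} of $L\subset A^*$ is the limit of
$\Card(L\cap A^n)/\Card(A)^n$, when it exists. Berstel showed that the
density of an unambiguous context-free set is an algebraic
number~\cite{Be}. For cyclic sets, more is true.

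\begin{corollary}\label{corDensity}
Let $L$ be a cyclic unambiguous context-free set, and let $\lambda>0$. If
$\Card(L\cap A^n)/\lambda^n$ has a finite limit, then this limit is
rational.
\end{corollary}

\begin{proof}
Let $\ell$ be the limit. The function $\zeta_L$ is holomorphic and nonzero
for $|t|<1/\lambda$. By Abel's theorem,
\[
(1-\lambda t)\,t\,\frac{\zeta_L'(t)}{\zeta_L(t)}
=(1-\lambda t)\sum_{n\ge1}\Card(L\cap A^n)\,t^n\longrightarrow\ell
\]
as $t$ increases to $1/\lambda$. By Theorem~\ref{thmMain}, $\zeta_L$ has a
Puiseux expansion at $1/\lambda$, with leading term
$\kappa(1-\lambda t)^\alpha$ for some $\kappa\ne0$ and $\alpha\in\Q$. The
left-hand side thus tends to $-\alpha$.
\end{proof}

\begin{example}
Let $A=\{a,b\}$, and let $X$ be the prefix code generated by the grammar
$X\to b\mid aXXX$. The set $XA^*$ is unambiguous context-free. Its density
is $\sum_{w\in X}2^{-|w|}$, which is the least positive root of
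$p=(1+p^3)/2$, namely $(\sqrt5-1)/2$. Hence Corollary~\ref{corDensity}
fails for sets which are not cyclic.
\end{example}

\end{document}
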